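\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\ov}{\overline}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Dirichlet $L$-functions of large conductor]{Twisted mean squares and critical zeros of Dirichlet $L$-functions of large conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the mean square on $[T,2T]$ of a single Dirichlet $L$-function times an arbitrary Dirichlet polynomial, for conductors $q$ as large as $T^{2-\epsilon}$. Wu's theorem required $q=T^{o(1)}$. The polynomial may always have length $T^{1/2-\epsilon}q^{-1/4}$. It may have length $T^{1/2-\epsilon}$ if $q\le T^{1/2-\epsilon}$, and length $T^{37/69-\epsilon}q^{-64/345}$ if $q\le T^{25/128}$. It follows that every primitive $L$-function with $q\le T^{2-\epsilon}$ has a positive proportion of its zeros of height about $T$ on the critical line.
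\end{abstract}
\maketitle

\section{Introduction}
Let $\chi$ be a primitive character of conductor $q$, and let $\chi_0$ be the principal character modulo $q$. For a sequence $a(n)\ll_\epsilon n^\epsilon$ put
\begin{align*}
B(s,\chi)=\sum_{n\le y}\frac{\chi(n)a(n)}{n^s},\qquad y\le T^\theta .
\end{align*}
This paper concerns the mean value
\begin{align*}
I(\alpha,\beta)=\int_T^{2T}L(\tfrac12+\alpha+it,\chi)L(\tfrac12+\beta-it,\ov\chi)\,|B(\tfrac12+it,\chi)|^2dt
\end{align*}
when $q$ grows like a power of $T$.

For the zeta-function, Balasubramanian, Conrey and Heath-Brown \cite{BCH} found the asymptotic formula for $\theta<\frac12$. Bettin, Chandee and Radziwi{\l}{\l} \cite{BCR} reached $\theta<\frac{17}{33}$. Recently Dong, Robles and Zeindler \cite{DRZ} reached $\theta<\frac{14}{27}$, and Pascadi \cite{Pas} reached $\theta<\frac{207}{389}=0.5321\ldots$. For coefficients built from the M\"obius function, Conrey \cite{Con} allows $\theta<\frac47$.

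Much less is known about uniformity in $q$. Bauer \cite{Bau} treated $\theta<\frac12$ with $q=o(\log T)$. Wu \cite{Wu} obtained $\theta<\frac{17}{33}$ in general, and $\theta<\frac47$ for special coefficients, provided that $\log q=o(\log T)$. On the other hand, when $B=1$ and $q$ is prime, Motohashi's formula \cite{Mot} remains valid up to $q=T^{2-\epsilon}$. We show that a polynomial can be inserted throughout this range, for every modulus.

\begin{theorem}\label{thm1}
Fix $\theta,\kappa\ge0$. Let $q\le T^\kappa$, $\alpha,\beta\ll1/\log T$ and $\lambda=\alpha+\beta$. Assume one of the following:
\begin{description}
\item[(A)] $\theta\ge\frac12$ and $345\theta+64\kappa<185$;
\item[(B)] $\theta<\frac12$ and $\kappa<\frac12$;
\item[(C)] $4\theta+\kappa<2$;
\item[(D)] $q$ is squarefree, $\theta<\frac12$ and $4\theta+2\kappa<3$.
\end{description}
Then there is $\delta=\delta(\theta,\kappa)>0$ such that, uniformly in $\chi$,
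\begin{align*}
I(\alpha,\beta)=\int_T^{2T}\mathcal M(t)\,dt+O(T^{1-\delta}),
\end{align*}
where
\begin{align*}
\mathcal M(t)=\sum_{h,k\le y}&\frac{\chi_0(hk)a(h)\ov{a(k)}(h,k)^{1+\lambda}}{h^{1+\beta}k^{1+\alpha}}\\
&\times\bigg(L(1+\lambda,\chi_0)+\Big(\frac{2\pi hk}{qt(h,k)^2}\Big)^{\lambda}L(1-\lambda,\chi_0)\bigg).
\end{align*}
At $\lambda=0$ this is defined by continuity.
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item For $q=T^{o(1)}$, case (A) allows $\theta<\frac{37}{69}=0.5362\ldots$, which exceeds the exponents for general coefficients in \cite{Wu} and \cite{Pas}. It gives some $\theta>\frac12$ for every $\kappa<\frac{25}{128}$.
\item Take $a(n)=\ov\chi(n)n^{it_0}$ and $\beta=\ov\alpha$. Then $|B|^2\gg yT^{-\epsilon}$ for $|t-t_0|\le1/\log T$, and by subharmonicity the formula implies $L(\frac12+it_0,\chi)\ll T^{(1-\theta)/2+\epsilon}$. So any point with $3\theta+\kappa>2$ would improve the Weyl bound $(qT)^{1/6+\epsilon}$ of Petrow and Young \cite{PY}. Our region comes up to this line at $(\theta,\kappa)=(\frac12,\frac12)$ and at $(0,2)$. In this sense the range of $q$ in (B), and the limit $\kappa<2$ in (C), are the best one can have without a sub-Weyl bound.
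\item One expects the formula for all $\theta<1$ and all $\kappa$, which would imply the Lindel\"of hypothesis. We do not reach the line $3\theta+\kappa=2$ between the two points above, and we do not improve the exponent $\frac47$ for special coefficients.
\end{itemize}

Let $N(T,\chi)$ count the zeros of $L(s,\chi)$ with ordinate in $(T,2T]$, and let $N_0(T,\chi)$ count those on the critical line, both with multiplicity. Levinson's method \cite{Lev} was applied to $L(s,\chi)$ by Hilano \cite{Hil}, Bauer \cite{Bau} and Wu \cite{Wu}, the last of whom obtained $41.72\%$ for $q=T^{o(1)}$. For fixed $\chi$, more than two thirds is now known by a different method \cite{AF}. What is new in the next theorem is the range of $q$.

\begin{theorem}\label{thm2}
Fix $0\le\kappa<2$. For large $T$ and every primitive $\chi$ of conductor $q\le T^\kappa$,
\begin{align*}
N_0(T,\chi)\ge\frac{2-\kappa}{24}\,N(T,\chi).
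\end{align*}
\end{theorem}

This uses the discovery of Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh \cite{CFKLT} that Levinson's method works with arbitrarily short mollifiers.

As in \cite{Con} and \cite{Wu}, the error term in Theorem \ref{thm1} is a bilinear form in Kloosterman fractions mixed with values of $\chi$. Wu removes $\chi$ by splitting into $q^4$ residue classes. We keep it, and regard the kernel as a function on $\mathrm{SL}_2(\Z/q\Z)\times\R$. Case (C) comes from a pointwise bound for this function. Cases (B) and (D) come from its second and fourth moments, together with a count of matrices in the manner of Sarnak and Xue \cite{SX}. The fourth moment is modelled on restriction estimates over finite fields \cite{MT}.

For (A) we use the amplifier of Duke, Friedlander and Iwaniec \cite{DFI}, with the Cauchy--Schwarz steps arranged as in \cite{BC} and \cite{Pas}. Spectral theory was brought into that argument in \cite{DRZ} and \cite{Pas}, and Pascadi notes that more could in principle be gained from the average over numerators. We obtain such a gain, and accommodate $\chi$, by using mixing on $\mathrm{SL}_2(\R)$ in place of the Kuznetsov formula. This is in the spirit of Venkatesh \cite{Ven} and of Grimmelt and Merikoski \cite{GM}.

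\section{Notation and quoted results}
We write $e(x)=e^{2\pi ix}$ and $\sigma_\lambda(k)=\sum_{d\mid k}d^\lambda$, and $\widetilde W$ is the Mellin transform of $W$. The small number $\epsilon>0$ need not be the same at each occurrence. Vectors are rows, $\Gamma=\mathrm{SL}_2(\Z)$, and
\begin{align*}
\bn(x)=\sm1x01,\qquad \bn^-(x)=\sm10x1,\qquad \ba(t)=\sm{t^{1/2}}00{t^{-1/2}}.
\end{align*}
If a function of $\gamma\in\Gamma$ depends only on $\gamma$ modulo $Q$, then $\E_\gamma$ denotes its average over $\mathrm{SL}_2(\Z/Q\Z)$.

Since $\chi$ is primitive, $\tau(\ov\chi)\chi(k)=\sum_{b\,(q)}\ov\chi(b)e(bk/q)$ for all $k$. By Parseval's identity, for any complex numbers $Y_b$,
\begin{align}\label{unit}
\sum_{t\,(q)}\Big|\sum_{b\,(q)}\chi(b+t)Y_b\Big|^2\le q\sum_{b\,(q)}|Y_b|^2 .
\end{align}
We use the functional equation in the form
\begin{align}\label{FE}
L(1-z,\ov\chi)=\frac{\tau(\ov\chi)}q\Big(\frac q{2\pi}\Big)^z\Gamma(z)\big(e^{-\pi iz/2}+\chi(-1)e^{\pi iz/2}\big)L(z,\chi).
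\end{align}
The approximate functional equation and the mean value theorem for Dirichlet polynomials give
\begin{align}\label{crude}
\int_{T/4}^{4T}|L(\tfrac12+\alpha+it,\chi)|^2dt\ll T^\epsilon\big(T+(qT)^{1/2}\big).
\end{align}

For $(b,c)=1$ and small $\lambda\ne0$, Estermann's function $D(z,b/c)=\sum_k\sigma_{-\lambda}(k)e(kb/c)k^{-z}$ is holomorphic except for simple poles at $1$ and $1-\lambda$. The residues there are $c^{-1-\lambda}\zeta(1+\lambda)$ and $c^{-1+\lambda}\zeta(1-\lambda)$. On $\Re z=2$ we have (see \cite{Con})
\begin{align}\label{Est}
D(1-z,b/c)=c^{2z-1-\lambda}\sum_\pm G_\pm(z)\sum_{k\ge1}\sigma_\lambda(k)e(\pm k\ov b/c)k^{-z}.
\end{align}
Here $G_+$ and $G_-$ equal $2(2\pi)^{\lambda-2z}\Gamma(z)\Gamma(z-\lambda)$ times $\cos\frac{\pi\lambda}2$ and $\cos\pi(z-\frac\lambda2)$ respectively.

A symmetric convex set of area $\mathcal A$ contains $O(1+\mathcal A)$ primitive vectors of $\Z^2$. If $\Phi$ is a trigonometric polynomial of period $1$ and degree at most $U\in\mathbb N$, then the large sieve, applied to $\Phi$ and $\Phi^2$, gives
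\begin{align}\label{sample}
\sum_{j=1}^{U}\ \max_{j-1\le U\xi\le j}|\Phi(\xi)|^k\ll U\int_0^1|\Phi(\xi)|^kd\xi\qquad(k=2,4).
\end{align}

\begin{lemma}[Burgess {\cite[Lemma 7]{Bur}}]\label{burgess}
For integers $b_1,\dots,b_4$ put $A_j=\prod_{i\ne j}(b_i-b_j)$. Then
\begin{align*}
\sum_{z\,(q)}\chi\big((z+b_1)(z+b_2)\big)\ov\chi\big((z+b_3)(z+b_4)\big)\ll q^{1/2+\epsilon}\max_j\,(A_j,q).
\end{align*}
\end{lemma}

Put $\vartheta=\frac7{64}$. The next lemma is the bound of Kim and Sarnak \cite{KS}, expressed as decay of matrix coefficients; see \cite[\S9.1]{Ven}.

\begin{lemma}\label{mix}
Let $\Phi,\Psi$ be functions on $\Gamma(Q)\backslash\mathrm{SL}_2(\R)$, with $\Phi$ of mean zero. Let $\mathcal S$ be the $L^2$ Sobolev norm of order three. For $0<t\le1$ we have, uniformly in $Q$,
\begin{align*}
\langle\Phi(\,\cdot\,\ba(t)),\Psi\rangle\ll_\epsilon t^{1/2-\vartheta-\epsilon}\,\mathcal S(\Phi)\mathcal S(\Psi).
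\end{align*}
\end{lemma}

\section{A smoothed proposition and the proof of Theorem \ref{thm1}}

\begin{proposition}\label{pro}
Under the hypotheses of Theorem \ref{thm1} there are $\delta,\eta>0$, depending on $\theta$ and $\kappa$, with the following property. If $W$ is smooth and real, is supported in $[\frac12,3]$, and satisfies $W^{(j)}\ll_jT^{j\eta}$, then
\begin{multline*}
\int W\Big(\frac tT\Big)L(\tfrac12+\alpha+it,\chi)L(\tfrac12+\beta-it,\ov\chi)|B(\tfrac12+it,\chi)|^2dt\\
=\int W\Big(\frac tT\Big)\mathcal M(t)\,dt+O(T^{1-\delta}).
\end{multline*}
\end{proposition}

To deduce the theorem, choose such weights $W$ and $W_1$ with $|W-1_{[1,2]}|\le W_1$ and $\int W_1\ll T^{-\eta}$. As $\mathcal M(t)$ is holomorphic in the shifts, the maximum principle gives $\mathcal M(t)\ll T^{\eta/2}$. By Cauchy's inequality, the cost of replacing $W$ by $1_{[1,2]}$ on the left is bounded by the integrals with weight $W_1$ and shifts $(\alpha,\ov\alpha)$ and $(\ov\beta,\beta)$. By the proposition these are $O(T^{1-\eta/2}+T^{1-\delta})$. The cost on the right is $O(T^{1-\eta/2})$, and Theorem \ref{thm1} follows.

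In the next two sections $\eta$ is chosen last, and factors $T^{O(\eta)}$ are absorbed in $T^\epsilon$. By continuity we may assume $\lambda\ne0$.

\section{Extracting the main term}
Expand $|B|^2$ as a sum over $h=gm$ and $k=gn$, where $(m,n)=(gmn,q)=1$. With $x=m/n$, we have to evaluate
\begin{align*}
J(x)=\int W(t/T)L(\tfrac12+\alpha+it,\chi)L(\tfrac12+\beta-it,\ov\chi)x^{-it}dt .
\end{align*}
Let $w(u)=e^{-iu}W(u/T)$ and $z=\frac12-\beta+it$. For $T/4\le t\le4T$, stationary phase and Stirling's formula give
\begin{align*}
\widetilde w(z)=\Gamma(z)e^{-\pi iz/2}\big(W(t/T)+O(T^{-1+\epsilon})\big).
\end{align*}
For other $t$, integration by parts shows that $\widetilde w$ is negligible, and this holds in any fixed vertical strip. Apply Mellin inversion to $\sum_k\chi(k)\sigma_{-\lambda}(k)w(2\pi kx/q)$, whose Dirichlet series is $L(z+\lambda,\chi)L(z,\chi)$, and move to $\Re z=\frac12-\Re\beta$. By \eqref{FE} and \eqref{crude},
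\begin{align}\label{J}
J(x)=\frac{2\pi x^{1/2-\beta}}q\sum_{b\,(q)}\ov\chi(b)\sum_k\sigma_{-\lambda}(k)e\Big(\frac{k(b-x)}q\Big)W\Big(\frac kX\Big)+O\Big(T^\epsilon\big(1+\sqrt{q/T}\big)\Big),
\end{align}
where $X=qT/2\pi x$. Summed over $g,m,n$, the error is $O(yT^\epsilon(1+\sqrt{q/T}))$, which is $O(T^{3/5})$ in all four cases.

Write $(b-x)/q=b'/c$ in lowest terms, so that
\begin{align}\label{rbc}
r=(bn-m,q),\qquad b'=(bn-m)/r,\qquad c=qn/r .
\end{align}
The sum over $k$ in \eqref{J} is $\frac1{2\pi i}\int_{(2)}\widetilde W(z)X^zD(z,b'/c)\,dz$. Move the line to $\Re z=-1$ and use \eqref{Est}. The result is
\begin{multline}\label{vor}
\widetilde W(1)\frac{X\zeta(1+\lambda)}{c^{1+\lambda}}+\widetilde W(1-\lambda)\frac{X^{1-\lambda}\zeta(1-\lambda)}{c^{1-\lambda}}\\
+\frac X{c^{1+\lambda}}\sum_\pm\sum_{k\ge1}\sigma_\lambda(k)e\Big(\pm\frac{k\ov{b'}}c\Big)V_\pm\Big(\frac{kX}{c^2}\Big),
\end{multline}
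where $V_\pm(\xi)=\frac1{2\pi i}\int_{(2)}\widetilde W(1-z)G_\pm(z)\xi^{-z}dz$.

A primitive character sums to zero over any residue class modulo a proper divisor of $q$. Writing $r^s=\sum_{d\mid r}d^s\prod_{p\mid d}(1-p^{-s})$, we therefore find
\begin{align*}
\sum_{b\,(q)}\ov\chi(b)(r/q)^s=\ov\chi(m)\chi(n)\prod_{p\mid q}(1-p^{-s}).
\end{align*}
Hence the first two terms of \eqref{vor} contribute to $J(x)$ the amount
\begin{align*}
\frac{\ov\chi(m)\chi(n)}{m^{1/2+\beta}n^{1/2+\alpha}}\int W\Big(\frac tT\Big)\Big(L(1+\lambda,\chi_0)+\Big(\frac{2\pi mn}{qt}\Big)^\lambda L(1-\lambda,\chi_0)\Big)dt .
\end{align*}
Summing over $g,m,n$ gives the main term of the proposition.

\section{Bounding the error terms}
The last term of \eqref{vor} contributes to $J(x)$ the amount
\begin{align*}
\frac T{q^{1+\lambda}m^{1/2+\beta}n^{1/2+\alpha}}\sum_{b\,(q)}\ov\chi(b)r^{1+\lambda}\sum_\pm\sum_{k\ge1}\sigma_\lambda(k)e\Big(\pm\frac{k\ov{b'}}c\Big)V_\pm\Big(\frac{kr^2T}{2\pi qmn}\Big).
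\end{align*}
Fix $g$, and restrict to $M\le m<1.1M$ and $N\le n<1.1N$, where $1\le M,N\le y$. Complex conjugation interchanges $m$ and $n$, both in $J$ and in its main term, and replaces $(\alpha,\beta)$ by $(\ov\beta,\ov\alpha)$. So we may assume $M\ge N$.

Moving the contour in $V_\pm$ to the right, we may discard the terms with $kr^2>A$, where
\begin{align*}
A=qMNT^{-1+\epsilon}.
\end{align*}
In particular we may assume $A\ge1$. In the remaining terms we move the contour to $\Re z=\epsilon$, which separates the variables. The coefficients of the sum over $k$ then have $\ell^2$ norm $O(T^\epsilon A^{1/2})$. The sum over $g$ carries the weight $1/g$. Thus the total error is $\ll T^\epsilon\sup\mathcal E$, where
\begin{gather*}
\mathcal E=\Big(\frac T{MN}\Big)^{1/2}|S|,\qquad S=\sum_{m,n}\mathfrak a_m\mathfrak b_nf(m,n),\\
f(m,n)=q^{-1/2}\sum_{b\,(q)}\ov\chi(b)F_r\big(\ov{b'}/c\big).
\end{gather*}
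Here $\mathfrak a_m$ and $\mathfrak b_n$ are bounded by $1$ and supported on integers prime to $q$ in the above ranges. For each $r\mid q$, $F_r$ is a trigonometric polynomial of period $1$ and degree at most $A/r^2$, with no constant term and with $\|F_r\|_2\le1$. Through \eqref{rbc}, $f(m,n)$ is defined for all coprime $m,n\ge1$; we set it equal to $0$ otherwise. It remains to prove that $\mathcal E\ll T^{1-\delta}$.

\subsection{Error for (C)}
Consider the terms of $f(m,n)$ with a given $r$, and put $q'=q/r$. Then $b'$ runs over the units modulo $q'$, and
\begin{align*}
\ov{b'}/c\equiv\ov{b'q'}/n+\ov{b'n}/q'\pmod1 .
\end{align*}
The first fraction does not depend on $b$. If $z$ is a unit modulo $q$ with $zb'n\equiv1\pmod{q'}$, then $\ov\chi(b)=\chi(n)\ov\chi(m)\chi(z)\ov\chi(z+s)$, where $s\equiv r\,\ov{mn}\pmod q$. Each $b$ corresponds to $\phi(q)/\phi(q')\ge\phi(r)$ values of $z$. By Cauchy's inequality these terms contribute at most
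\begin{align*}
\frac1{q^{1/2}\phi(r)}\bigg(\sum_{|k|\le A}\Big|\sum_{z\,(q)}\chi(z)\ov\chi(z+s)e\Big(\frac{kz}q\Big)\Big|^2\bigg)^{1/2}.
\end{align*}
Majorize the range of $k$ by a function of $k/A$ with Fourier transform supported in $[-1,1]$. By Poisson summation and Lemma \ref{burgess}, the sum over $k$ is
\begin{align*}
&\ll A\sum_{|h|\le q/A}\Big|\sum_{z\,(q)}\chi\big(z(z+s+h)\big)\ov\chi\big((z+s)(z+h)\big)\Big|\\
&\ll Aq^\epsilon\sum_{|h|\le q/A}\min\big(q,\ q^{1/2}r\,(h,q)(s+h,q)\big).
\end{align*}
If $(h,q)=d_1$ and $(s+h,q)=d_2$, then $(d_1,d_2)\mid r$, so there are $O(1+qr/Ad_1d_2)$ such $h$. The last display is therefore $\ll q^\epsilon(Aq+r^2q^{3/2})$. This gives $f(m,n)\ll q^\epsilon(A+q^{1/2})^{1/2}$, and hence
\begin{align*}
\mathcal E\ll T^\epsilon\big(y^2q^{1/2}+yT^{1/2}q^{1/4}\big).
\end{align*}
This settles case (C).

\subsection{The kernel as a function of lattices}
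The lattices $\Lambda\supset\Z^2$ of index $k$ are those with a basis
\begin{align*}
w'=(r,j)/k,\qquad v'=(0,1/r)\qquad(r\mid k,\ \ j\bmod k/r).
\end{align*}
The vector $(0,1)$ is primitive in $\Lambda$ exactly when $r=1$. For real $x$ put
\begin{align*}
x_\Lambda=r(rx+j)/k\bmod1,\qquad \cF_x(\Lambda)=F_r(x_\Lambda),
\end{align*}
with $F_r=0$ if $r\nmid q$. Equivalently, $x_\Lambda=\ell(w')/\ell(v')$ for any linear form $\ell$ with $\ell(1,0)/\ell(0,1)=x$. This description shows that the definition is compatible with towers of lattices. As a function of $x$, $\cF_x(\Lambda)$ has frequencies in $k^{-1}\Z$ of size at most $A/k$.

Let $\Lambda_b=\Z^2+\Z(b,1)/q$, and define
\begin{align*}
f[\gamma,x]=q^{-1/2}\sum_{b\,(q)}\ov\chi(b)\cF_x(\Lambda_b\gamma^{-1})\qquad(\gamma\in\Gamma).
\end{align*}
This depends only on $\gamma\bmod q$, and $f[\bn(1)\gamma,x+1]=f[\gamma,x]$. Its modulus is unchanged when $\gamma$ is multiplied on the right by a matrix that is diagonal modulo $q$. The map $(\xi_1,\xi_2)\mapsto(\xi_1-b\xi_2,q\xi_2)$ takes $\Lambda_b$ to $\Z^2$ and $(m,n)$ to $r(-b',c)$. Hence
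\begin{align}\label{lift}
f(m,n)=f[\gamma,w_2/n]\qquad\text{for}\quad\gamma=\sm{w_1}{w_2}mn\in\Gamma .
\end{align}
Finally put
\begin{align*}
H(x)=\frac1q\sum_{[\Lambda:\Z^2]=q}|\cF_x(\Lambda)|^2 .
\end{align*}
This is a non-negative trigonometric polynomial of period $1$ and degree at most $2A/q$. Its mean is $H_0\le\sum_{r\mid q}1/r\ll q^\epsilon$.

\begin{lemma}\label{moments}
We have $\E_\gamma|f[\gamma,x]|^2\le H(x)$. If $q$ is squarefree, then also $\E_\gamma|f[\gamma,x]|^4\ll q^\epsilon H(x)^2$.
\end{lemma}

\begin{proof}
For the first bound, replace $\gamma$ by $\gamma\bn^-(t)$, average over $t\bmod q$, and use \eqref{unit}.

The second bound concerns the norm from $\ell^2$ to $L^4$ of the linear map $\cF\mapsto f$, where we allow any function $\cF$ on the lattices of index $q$. This map is a tensor product over the primes dividing $q$. By Minkowski's inequality its norm is at most the product of the local norms. So it suffices to treat a prime $q=p$, with an absolute constant.

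The lattices are now $\Z^2+\Z J/p$ with $J\in\mathbb P^1(\mathbb F_p)$. Fix representatives for all projective points, and regard $J$ as a linear form on columns. The columns of $\gamma$ give a uniformly distributed pair of distinct projective points $u,v$, and $|f[\gamma,x]|=|\varphi(u,v)|$, where
\begin{align*}
\varphi(u,v)=p^{-1/2}\sum_J\cF(J)\chi(J(u))\ov\chi(J(v)).
\end{align*}
Squaring gives
\begin{align*}
\varphi(u,v)^2=p^{-1}\sum_Qc(Q)\chi(Q(u))\ov\chi(Q(v)),\qquad \sum_Q|c(Q)|^2\le2\|\cF\|_2^4,
\end{align*}
where $Q$ runs over non-zero binary quadratic forms up to scalars. Consider the Gram matrix
\begin{align*}
\mathcal G(u,v;u',v')=\sum_Q\chi\big(Q(u)Q(v')\big)\ov\chi\big(Q(v)Q(u')\big).
\end{align*}
Suppose that $(z_1,z_2,z_3,z_4)=(u,v',v,u')$ are distinct, and put $\Delta_i=\prod_{j\ne i}\det(z_i,z_j)$. By Lagrange interpolation, the numbers $Q(z_i)/\Delta_i$ are subject to the single condition that their sum is zero. Detecting this with additive characters gives four Gauss sums, and
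\begin{align}\label{gram}
\mathcal G=p\,\chi(\Delta_1\Delta_2)\ov\chi(\Delta_3\Delta_4)=p\,\chi^2(\det(u,v'))\,\ov\chi^2(\det(v,u')).
\end{align}
If exactly three of the points are distinct, the three values of $Q$ are independent and $\mathcal G=0$. There are $O(p)$ such entries in each row. Two entries remain in each row, and they are $O(p^2)$. Thus $\mathcal G$ differs from the matrix on the right of \eqref{gram} by an operator of norm $O(p^2)$.

If $\chi^2$ is non-principal, the matrix $(\chi^2(\det(u,v')))$ has orthogonal rows of length $p^{1/2}$. Then the matrix in \eqref{gram} has norm at most $p^2$. If $\chi^2$ is principal, the matrix in \eqref{gram} differs from a constant matrix by an operator of norm $O(p^2)$. In either case $\mathcal G$ has norm $O(p^2)$ on vectors of mean zero. By duality,
\begin{align*}
\sum_{u\ne v}\big|\varphi(u,v)^2-\mu\big|^2\ll\|\cF\|_2^4,
\end{align*}
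where $\mu$ is the mean of $\varphi^2$. The first bound gives $|\mu|\le\|\cF\|_2^2/p$, and the lemma follows.
\end{proof}

\subsection{Error for (B) and (D)}
Here we assume only that $MN\le T^{1-\delta_0}$ for some fixed $\delta_0>0$. Then $1\le A<q/2$, so that $H=H_0$.

For $u\bmod q$ put $\Phi_u(\xi)=f[\bn^-(u),q\xi]$. This has period $1$ and degree at most $A$. The $q^2\phi(q)$ matrices $\bn(t)\bn^-(u)\operatorname{diag}(\ov s,s)$ are distinct modulo $q$. So Lemma \ref{moments} gives
\begin{align}\label{Phi}
\sum_{u\,(q)}\int_0^1|\Phi_u(\xi)|^kd\xi=\frac1q\sum_{t,u\,(q)}\int_0^1|f[\bn(t)\bn^-(u),x]|^kdx\ll q^{1+\epsilon}
\end{align}
for $k=2$, and also for $k=4$ when $q$ is squarefree.

In \eqref{lift} we can choose $q\mid w_2$. Then $\gamma\equiv\bn^-(mn)\operatorname{diag}(\ov n,n)\pmod q$, and
\begin{align*}
|f(m,n)|=|\Phi_{mn}(w_2/qn)| .
\end{align*}
Let $U$ be an integer with $A\le U\le q$. Divide $\Z/q\Z\times\R/\Z$ into $qU$ cells, each a residue times an interval of length $1/U$. Let $\mathcal N$ count the pairs $(m,n),(m',n')$ occurring in $S$ for which $(mn,w_2/qn)$ and $(m'n',w_2'/qn')$ lie in the same cell. By \eqref{sample}, \eqref{Phi} and Cauchy's inequality, used once or twice,
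\begin{align}\label{cells}
S\ll q^\epsilon(qU\mathcal N)^{1/2},\qquad S\ll q^\epsilon(MN)^{1/2}(qU\mathcal N)^{1/4}.
\end{align}
The second bound requires $q$ squarefree.

\begin{lemma}\label{count}
We have $\mathcal N\ll T^\epsilon\big(MN+M^2/q+(MN/U)^2\big)$.
\end{lemma}

\begin{proof}
Adding a multiple of $q(m',n')$ to the top row of $\gamma'$, we may assume $|w_2/n-w_2'/n'|\le q/U$. Since $mn\equiv m'n'\pmod q$, we have
\begin{align*}
\gamma^{-1}\gamma'=\sm s{qc_1}{qc_2}{s'},\qquad qc_1=nw_2'-n'w_2,\qquad qc_2=m'w_1-mw_1',
\end{align*}
with integers $c_1,c_2$. Also $(m',n')=(m,n)\gamma^{-1}\gamma'$.

If $c_1=0$, then $n'=n$ and $m'\equiv m\pmod{qn}$. If $c_2=0$, then $m'=m$ and $n'\equiv n\pmod m$. These cases contribute $O(MN+M^2/q)$.

Otherwise $1\le|c_1|\ll N^2/U$. From this and $w_1/m=w_2/n+1/mn$ we get $1\le|c_2|\ll M^2/U$. As $ss'=1+q^2c_1c_2\ne0$, each pair $c_1,c_2$ comes from $O(T^\epsilon)$ matrices. For a given matrix, the conditions $m,m'\ll M$ and $n,n'\ll N$ confine $(m,n)$ to a symmetric convex set of area
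\begin{align*}
\ll\min\Big(\frac{N^2}{q|c_1|},\frac{M^2}{q|c_2|}\Big)\le\frac{MN}{q|c_1c_2|^{1/2}} .
\end{align*}
Summing over $c_1,c_2$ gives $T^\epsilon(MN)^2(U^{-2}+(qU)^{-1})$. Since $U\le q$, the lemma follows.
\end{proof}

Taking $U=q$ in the first bound of \eqref{cells}, we obtain
\begin{align}\label{EB}
\mathcal E\ll T^\epsilon\big(qT^{1/2}+(qyT)^{1/2}+(MNT)^{1/2}\big).
\end{align}
This settles case (B). Taking $U=\lceil A\rceil$ in the second bound, we obtain for squarefree $q$
\begin{align*}
\mathcal E\ll T^\epsilon\big(yq^{1/2}T^{1/4}+y^{1/2}T^{3/4}\big).
\end{align*}
This settles case (D).

\subsection{A sum over primitive vectors}
Let $\mathcal X$ be a finite set on which $\Gamma$ acts on the right, with $-1$ and some $\Gamma(Q)$ acting trivially. Let $\mathbf u\in\ell^2(\mathcal X)$. Let $x\mapsto\mathbf F_x\in\ell^2(\mathcal X)$ be a trigonometric polynomial with real frequencies in $[-\omega,\omega]$, where $\omega\ge1$. Assume that $\mathbf F_{x+1}(\mathfrak x)=\mathbf F_x(\mathfrak x\bn(1))$. Put $\|\mathbf F\|=\sup_x\|\mathbf F_x\|$ and
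\begin{align*}
\varphi(\gamma,x)=\sum_{\mathfrak x\in\mathcal X}\mathbf u(\mathfrak x)\mathbf F_x(\mathfrak x\gamma^{-1}),\qquad\varphi_0=\int_0^1\E_\gamma\varphi(\gamma,x)\,dx .
\end{align*}
Let $\Lambda$ be a lattice in an oriented Euclidean plane, identified with $\Z^2$ by a positive basis. For primitive $v\in\Lambda$, choose $\gamma\in\Gamma$ with rows $w,v$, and put $x_\gamma=\langle w,v\rangle/|v|^2$. Then $\varphi(v)=\varphi(\gamma,x_\gamma)$ does not depend on the choice of $w$.

\begin{lemma}\label{equi}
Suppose that $\Lambda$ has covolume $R^{-2}$ and shortest vector of length $\nu$. Let $\Omega$ be supported in $\frac12\le|v|\le4$, with derivatives of each order $O(1)$. Then, uniformly in $\mathcal X$,
\begin{align*}
\sum_{v\ \mathrm{primitive}}\Omega(v)\varphi(v)\ll R^2|\varphi_0|+\omega^3\nu^{-1-2\vartheta-\epsilon}\|\mathbf u\|\|\mathbf F\| .
\end{align*}
\end{lemma}

\begin{proof}
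We may assume $\nu\le4$. The sum has $O(1+R^2)$ terms, so we may also assume that $R$ is large. Note that $R\ll1/\nu$.

The Dirac measure on $\R$ is $\rho_1^{(5)}+\rho_2$ for some $C^3$ functions $\rho_i$ of small support: take for $\rho_1$ a smooth truncation of $x_+^4/24$. Use this in the variable $\log|v|$. It reduces us to the case
\begin{align*}
\Omega(v)=\int\rho(t)\Omega_1(t^{1/2}v)\frac{dt}t,
\end{align*}
where $\rho\in C^3$ is supported in $[3,4]$, and $\Omega_1$ has bounded derivatives and is supported in a fixed annulus.

Write $\Lambda=R^{-1}\Z^2g$ with $g\in\mathrm{SL}_2(\R)$. Fix a smooth $\psi$ supported in $[-1,1]$ with integral $1$. For $h\in\mathrm{SL}_2(\R)$ with rows $w,v$, put $\Theta(h)=\psi(\langle w,v\rangle/|v|^2)\Omega_1(v)$. Let $(\pi(\gamma)\mathbf u)(\mathfrak x)=\mathbf u(\mathfrak x\gamma)$, and define
\begin{align*}
\Phi(h)=\sum_{\gamma\in\Gamma}\Theta(h^{-1}\gamma g)\pi(\gamma)\mathbf u,\qquad
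\Psi\big(\pm\bn(x)\ba(t)\bn^-(s)\big)=\rho(t)\psi(s)\ov{\mathbf F_x}.
\end{align*}
Then $\Phi(\gamma h)=\pi(\gamma)\Phi(h)$. Since $\Im(h\cdot i)>1$ on the support of $\Psi$, we can extend $\Psi$ by the same rule, and by zero elsewhere.

Bernstein's inequality gives $\mathcal S(\Psi)\ll\omega^3\|\mathbf F\|$. The point $g\cdot i$ has height $(R\nu)^{-2}$ in the standard fundamental domain. So $O((R\nu)^{-2})$ elements $\gamma$ have $g^{-1}\gamma g$ in a given compact set. Opening the square and unfolding gives $\mathcal S(\Phi)\ll(R\nu)^{-1}\|\mathbf u\|$. The mean of $\Phi$ is a bounded multiple of $\E_\gamma\pi(\gamma)\mathbf u$. Applying Lemma \ref{mix} to each coordinate, and then Cauchy's inequality, we get
\begin{align}\label{spec}
\langle\Phi(\,\cdot\,\ba(R^{-2})),\Psi\rangle\ll|\varphi_0|+\omega^3R^{-2+2\vartheta+\epsilon}\nu^{-1}\|\mathbf u\|\|\mathbf F\| .
\end{align}

On the other hand, unfolding shows that the left side is a positive absolute constant times
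\begin{align*}
\sum_{v\ \mathrm{primitive}}\iiint\rho(t)\psi(s)\,\Theta\big(\bn^-(-s/R^2)\ba(R^2/t)\bn(-x)\gamma g\big)\varphi(\gamma,x)\,dx\,ds\,\frac{dt}{t^2},
\end{align*}
where $x$ runs over $\R$. The factor $\Theta$ vanishes unless $|v|\asymp1$ and $x-x_\gamma\ll R^{-2}$, and it equals
\begin{align*}
\psi\big(R^2(x_\gamma-x)/t\big)\Omega_1(t^{1/2}v)+O(R^{-2}).
\end{align*}
On its support, $\varphi(\gamma,x)=\varphi(v)+O(\omega R^{-2}\|\mathbf u\|\|\mathbf F\|)$. The unfolded sum is therefore
\begin{align*}
R^{-2}\sum_v\Omega(v)\varphi(v)+O\big(\omega R^{-2}\|\mathbf u\|\|\mathbf F\|\big).
\end{align*}
Comparing this with \eqref{spec} proves the lemma.
\end{proof}

\subsection{Error for (A)}
Now $\kappa<\frac{25}{128}$ and $\theta<\frac{37}{69}$. Fix a small $\delta_0>0$. If $MN\le T^{1-\delta_0}$, then \eqref{EB} suffices. Otherwise put
\begin{align*}
D=MNT^{-1+2\delta_0},\qquad P=DM/N .
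\end{align*}
Then $P\ge D\ge\max(T^{\delta_0},4A/q)$.

Divide the primes in $[P,1.1P]$ not dividing $q$ into $\lfloor6/\delta_0\rfloor+1$ blocks of nearly equal size. Each of $m$, $n$ and the frequencies of the $F_r$ is at most $T^2$ in size, so it has prime factors in at most $2/\delta_0$ blocks. Sort these three variables by the set of blocks they meet. This splits $S$ into $O(1)$ sums of the same kind, in each of which some block is missed. So we may assume that there is a set $\cP$ of $\gg P/\log P$ primes in $[P,1.1P]$, none of which divides $q$, a frequency of an $F_r$, or an integer in the support of $\mathfrak a$ or $\mathfrak b$.

We have
\begin{align*}
|\cP|\,S=\sum_m\mathfrak a_m\sum_{u\,(m)}\ \sum_{\substack{p\in\cP,\ p\nmid m,\ n\\ pn\equiv u\,(m)}}\mathfrak b_nf(m,n).
\end{align*}
Fix a smooth $W_0\ge1_{[1,1.1]}$ supported in $[\frac12,2]$. Apply Cauchy's inequality in $m$ and $u$, insert $W_0(m/M)$, and open the square. We obtain a sum over $p_1n_1-p_2n_2=dm$, in which $|d|<D/2$.

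If $p_1=p_2$, then $n_1=n_2$. If $p_1\ne p_2$, then $d\ne0$, and the conditions $p_i\nmid m$ hold automatically. Let $\tau=(p_1,p_2,d)$ run over the triples with $p_1\ne p_2$ in $\cP$ and $0<|d|<D/2$. For $v=(n_1,n_2)$ put
\begin{align*}
m_\tau=\frac{p_1n_1-p_2n_2}d,\qquad K_\tau(v)=W_0\Big(\frac{m_\tau}M\Big)f(m_\tau,n_1)\ov{f(m_\tau,n_2)},
\end{align*}
with $K_\tau(v)=0$ unless $m_\tau\in\Z$. A second use of Cauchy's inequality, in $n_1$ and $n_2$, gives
\begin{align}\label{CS}
|S|^2\ll T^\epsilon M^2P^{-2}\big(P\Sigma_2+N\Sigma_4^{1/2}\big),
\end{align}
where
\begin{align*}
\Sigma_2&=\sum_{m,n}W_0\Big(\frac mM\Big)W_0\Big(\frac nN\Big)|f(m,n)|^2,\\
\Sigma_4&=\sum_{v}W_0\Big(\frac{n_1}N\Big)W_0\Big(\frac{n_2}N\Big)\Big|\sum_\tau K_\tau(v)\Big|^2 .
\end{align*}

\subsubsection{Estimate of $\Sigma_4$}
Open the square as a sum over $\tau$ and $\tau'=(p_1',p_2',d')$. For given $v,p_1,p_2$, only $O(T^\epsilon)$ values of $d$ have $K_\tau(v)\ne0$. So the terms with $\{p_1,p_2\}=\{p_1',p_2'\}$ are bounded by $T^\epsilon$ times the terms with $\tau=\tau'$. We may therefore assume that either $\tau=\tau'$, or some prime occurs exactly once among $p_1,p_2,p_1',p_2'$.

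Fix such a pair. In the plane of $v$ define the lattices
\begin{align*}
\Lambda_\tau=\{v\in\Z^2:m_\tau\in\Z\},\qquad\Lambda_\tau^{i}=\{v\in\R^2:m_\tau,n_i\in\Z\},\qquad\Lambda=\Lambda_\tau\cap\Lambda_{\tau'} .
\end{align*}
Then $[\Z^2:\Lambda_\tau]=|d|$, $[\Lambda_\tau^1:\Lambda_\tau]=p_2$ and $[\Lambda_\tau^2:\Lambda_\tau]=p_1$. The indices $k=[\Lambda_\tau:\Lambda]$ and $k'=[\Lambda_{\tau'}:\Lambda]$ divide $d'$ and $d$ respectively. The product $K_\tau(v)\ov{K_{\tau'}(v)}$ vanishes unless $v$ lies in $\Lambda$ and is primitive in all four lattices $\Lambda^i_\tau,\Lambda^i_{\tau'}$. In particular $v$ must be primitive in $\Lambda$. Give the plane the norm
\begin{align*}
|v|^2=\frac{n_1^2+n_2^2}{N^2}+\frac{m_\tau^2+m_{\tau'}^2}{M^2}.
\end{align*}
The product of the four weights $W_0$ is then a function $\Omega$ as in Lemma \ref{equi}.

Identify $\Lambda$ with $\Z^2$, and let $\gamma$ have rows $w,v$ as in that lemma. Let $\Lambda^i_{\tau,b}$ be the inverse image of $\Lambda_b$ under $v\mapsto(m_\tau,n_i)$. If $(0,1)$ is primitive in $\Lambda^i_\tau\gamma^{-1}$, then \eqref{lift} gives
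\begin{align}\label{edge}
f(m_\tau,n_i)=q^{-1/2}\sum_{b\,(q)}\ov\chi(b)\cF_{x_i}(\Lambda^i_{\tau,b}\gamma^{-1}),\qquad x_i=\frac{n_i(w)}{n_i(v)} .
\end{align}
Otherwise $f(m_\tau,n_i)=0$. If the map $v\mapsto(m_\tau,n_i)$ reverses orientation, then $F_r(\xi)$ is to be replaced by $F_r(-\xi)$ in this factor. This affects nothing below.

Let $\mathcal X$ be the set of all configurations of the following form:
\begin{itemize}
\item two lattices containing $\Lambda$, with indices $k$ and $k'$;
\item four middle lattices, two containing the first with indices $p_2,p_1$, and two containing the second with indices $p_2',p_1'$;
\item four top lattices, one containing each middle lattice with index $q$.
\end{itemize}
Let $\mathbf u$ be supported on the configurations that arise on multiplying out the four sums \eqref{edge}, its value being the product of the four character values. Then $\|\mathbf u\|\le q^2$. If $(0,1)$ is primitive in all four middle lattices, let $\mathbf F_x$ be $q^{-2}$ times the product of the values of $\cF_x$ on the top lattices, with the appropriate two conjugated. Otherwise let $\mathbf F_x=0$.

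The frequencies of $\mathbf F_x$ are at most $4A/qP\le1$. Since each $p_i$ exceeds the degree of $H$,
\begin{align*}
\sum_{j\,(k)}\ \prod_{i=1}^2\ \sum_{j'\,(p_i)}H\Big(\frac{(x+j)/k+j'}{p_i}\Big)=kp_1p_2H_0^2 .
\end{align*}
The square of $\|\mathbf F_x\|$ is the product of this and its analogue for $\tau'$. Hence
\begin{align*}
\|\mathbf u\|\|\mathbf F\|\ll Z:=T^\epsilon q^2P^2D .
\end{align*}
The same bound holds if the four factors are evaluated at different points, and if one of them is differentiated. The component of $w$ orthogonal to $v$ has length $O(R^{-2})$, so $x_i-x_\gamma\ll R^{-2}$. Replacing each $x_i$ by $x_\gamma$ thus costs $O(Z\min(1,R^{-2}))$ for each of $O(1+R^2)$ vectors, and there are no vectors unless $\nu\le4$. Lemma \ref{equi} now shows that the pair $\tau,\tau'$ contributes
\begin{align}\label{pair}
\ll R^2|\varphi_0|+T^\epsilon Z\nu^{-1-2\vartheta}.
\end{align}

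Suppose first that a prime $p$ occurs exactly once. Let $Q_0$ be $qkk'$ times the other three primes. Since $k,k'<P$, we have $p\nmid Q_0$. The shifts $x\mapsto x+Q_0t$ with $t\in\Z$ leave $\E_\gamma\varphi(\gamma,x)$ unchanged. For fixed $\gamma$ they also leave three of the four factors unchanged. The fourth factor has mean zero over $t\bmod p$, because $p$ divides neither $q$ nor any frequency of an $F_r$. Hence $\varphi_0=0$.

Suppose next that $\tau=\tau'$, so that $\Lambda=\Lambda_\tau$ and $R^2\le N^2/|d|$. For $z\bmod q$, let $\xi_z\in\Lambda/q\Lambda$ be the vector with $m_\tau\equiv1$ and $p_1n_1\equiv z$. It has $p_2n_2\equiv z-d$. Put $Y_i(z)=\cF_x((\Lambda^i_\tau+\Z\xi_z/q)\gamma^{-1})$. Under the primitivity conditions,
\begin{align*}
\varphi(\gamma,x)=q^{-2}\Big|\sum_z\chi(z)Y_1(z)\Big|^2\Big|\sum_z\chi(z-d)Y_2(z)\Big|^2 .
\end{align*}
Multiplying $\gamma$ on the right by a suitable matrix congruent to $1$ modulo $p_1p_2$ replaces $Y_i(z)$ by $Y_i(s^2z+t)$. Here $t$ is any residue and $s$ any unit modulo $q$. In the display this has the effect of replacing the two characters by $\chi(z-t)$ and $\chi(z-t-ds^2)$. Each pair $(t,t+ds^2)$ arises $O(q^\epsilon(d,q))$ times. By \eqref{unit}, the average over $s$ and $t$ is
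\begin{align*}
\ll q^\epsilon(d,q)\,H\big(x_{\Lambda^1_\tau\gamma^{-1}}\big)H\big(x_{\Lambda^2_\tau\gamma^{-1}}\big).
\end{align*}
As $\gamma$ varies modulo $p_1p_2$, these two lattices run independently and uniformly over those of index $p_2$ and $p_1$. Therefore $\varphi_0\ll q^\epsilon(d,q)H_0^2$. The first term of \eqref{pair} thus contributes in total
\begin{align*}
\ll T^\epsilon N^2P^2\sum_{d<D}\frac{(d,q)}d\ll T^\epsilon N^2P^2 .
\end{align*}

It remains to sum the second term. Return to the coordinates $(n_1,n_2)$, with their usual norm $\|\cdot\|$, and let $v_0$ be a shortest non-zero vector of $\Lambda$ in this norm. Then $\|v_0\|\ll D$ and $\nu\ge\|v_0\|/N$. A given $v_0\ne0$ lies in $\Lambda_\tau$ for $O(T^\epsilon P^2)$ triples $\tau$. Indeed $d\mid p_1n_1-p_2n_2$, and this number vanishes for at most one pair $(p_1,p_2)$. Hence
\begin{align*}
\sum_{\tau,\tau'}\nu^{-1-2\vartheta}\ll T^\epsilon P^4\sum_{0<\|v_0\|\ll D}\Big(\frac N{\|v_0\|}\Big)^{1+2\vartheta}\ll T^\epsilon P^4N^{1+2\vartheta}D^{1-2\vartheta}.
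\end{align*}
We conclude that
\begin{align}\label{S4}
\Sigma_4\ll T^\epsilon\big(N^2P^2+q^2P^6D^{2-2\vartheta}N^{1+2\vartheta}\big).
\end{align}

\subsubsection{Estimate of $\Sigma_2$ and conclusion}
Apply Lemma \ref{equi} to $\Z^2$ with the norm $(m^2/M^2+n^2/N^2)^{1/2}$, so that $R^2=MN$ and $\nu=1/M$. Let $\mathcal X$ be the set of pairs of lattices of index $q$, and take $\varphi(\gamma,x)=|f[\gamma,x]|^2$. Then
\begin{align*}
\|\mathbf u\|\le q,\qquad\omega\ll D,\qquad\|\mathbf F\|=\sup H\ll DH_0,
\end{align*}
and $\varphi_0\le H_0$ by Lemma \ref{moments}. As before, replacing $w_2/n$ by $x_\gamma$ costs $O(\omega\|\mathbf u\|\|\mathbf F\|)$. Therefore
\begin{align*}
\Sigma_2\ll T^\epsilon\big(MN+qD^4M^{1+2\vartheta}\big).
\end{align*}
Checking the vertices of the triangle (A) shows that $\kappa+3(2\theta-1)+\frac{39}{32}\theta<0.88$ throughout it. Since $MN=DT^{1-2\delta_0}$, we get $\Sigma_2\ll T^\epsilon MN$ for small $\delta_0$.

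Inserting this and \eqref{S4} into \eqref{CS}, we find
\begin{align*}
|S|^2\ll T^\epsilon\frac{M^2N^2}D\big(1+qMD^{3-\vartheta}N^{\vartheta-3/2}\big).
\end{align*}
By the choice of $D$, this means that
\begin{align*}
\mathcal E^2\ll T^{2-2\delta_0+\epsilon}\big(1+qM^{4-\vartheta}N^{3/2}T^{-(3-\vartheta)(1-2\delta_0)}\big).
\end{align*}
The bracket is bounded for small $\delta_0$ provided that $\kappa+(\frac{11}2-\vartheta)\theta<3-\vartheta$. With $\vartheta=\frac7{64}$ this is $345\theta+64\kappa<185$. Case (A) follows, and with it Proposition \ref{pro} and Theorem \ref{thm1}.

\section{Application to critical zeros}
Put $\cL=\log qT$ and
\begin{align*}
R=\frac{12}{2-\kappa}\ge6,\qquad y=(qT)^{1/R},\qquad a(n)=\mu(n)\frac{\log(y/n)}{\log y}.
\end{align*}
Since $4(1+\kappa)/R<2-\kappa$, case (C) of Theorem \ref{thm1} applies. Let $Q$ be a real polynomial with $Q(x)+Q(1-x)=1$ and $Q(0)\ne0$. Put $V(s)=Q(-\cL^{-1}\frac d{ds})L(s,\chi)$ and
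\begin{align*}
I_R(Q)=\int_T^{2T}|V(\tfrac12-R/\cL+it)B(\tfrac12+it,\chi)|^2dt .
\end{align*}
The inequality of Levinson \cite{Lev} and Conrey \cite{Con} reads
\begin{align}\label{lev}
\frac{N_0(T,\chi)}{N(T,\chi)}\ge1-\frac1R\log\frac{I_R(Q)}{Q(0)^2T}+o(1).
\end{align}

We recall the argument, to see that it is uniform for $q\le T^2$. Let $\xi=\mathcal HL$ be the completed $L$-function, normalized to be real on the critical line. Define $V_1$ by $\mathcal HV_1=Q(\frac12-\cL^{-1}\frac d{ds})\xi$. On the line, $\xi=2\Re(\mathcal HV_1)$. The argument principle gives $N_0\ge N-2N_1+O(\cL)$, where $N_1$ counts the zeros of $V_1$ with $\Re s\ge\frac12$ and $T<\Im s\le2T$. Littlewood's lemma, applied to $V_1(s)B(s+R/\cL,\chi)$, then gives \eqref{lev} with $V_1$ in place of $V$. The modulus enters only through Jensen's bound $O(\cL)$ on horizontal segments and through $\mathcal H^{(j)}/\mathcal H=(\cL/2)^j(1+O(1/\cL))$. By the latter, $V_1-V\ll\cL^{-1}\sum_{j\le\deg Q}\cL^{-j}|L^{(j)}|$, which is negligible by \eqref{moll} below.

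We now evaluate $\mathcal M(t)$, following \cite{Con83} and \cite{Wu}. Let $\Pi_j(s)=\prod_{p\mid j}(1-p^{-s})$. We have
\begin{align*}
\mathcal M(t)=L(1+\lambda,\chi_0)\Sigma(\alpha,\beta)+(qt/2\pi)^{-\lambda}L(1-\lambda,\chi_0)\Sigma(-\beta,-\alpha),
\end{align*}
where
\begin{gather*}
\Sigma(\alpha,\beta)=\frac1{\log^2y}\sum_{\substack{j\le y\\(j,q)=1}}\frac{\mu^2(j)}j\Pi_j(1+\lambda)E_j(\alpha)E_j(\beta),\\
E_j(\alpha)=\frac1{2\pi i}\int_{(1)}\frac{(y/j)^s}{\zeta(1+\alpha+s)\Pi_{qj}(1+\alpha+s)}\frac{ds}{s^2}.
\end{gather*}
Let $\ell=\log\log y$. Move the contour to $\Re s=-c/\ell$ for $|\Im s|\le\log^{10}y$, where $c>0$ is small, and to $\Re(s+\alpha)=1/\log y$ elsewhere. Since $\log qj\ll\log y$, in this region $\Pi_{qj}^{\pm1}$ and $\Pi_{qj}'/\Pi_{qj}$ are $\ll\ell^{O(1)}$. This is all that we need about the size of $q$. The residue at $s=0$ gives
\begin{align*}
E_j(\alpha)=\frac{qj}{\phi(qj)}\Big(1+\alpha\log\frac yj\Big)+O\Big(\ell^{O(1)}\Big(\frac1{\log y}+\Big(\frac jy\Big)^{c/\ell}\Big)\Big).
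\end{align*}
We also have the elementary estimate
\begin{align*}
\sum_{j\le x,\ (j,q)=1}\frac{\mu^2(j)}{\phi(j)}=\frac{\phi(q)}q\log x+O(\ell^2).
\end{align*}
Write $\alpha=z_1/\cL$ and $\beta=z_2/\cL$. Partial summation yields
\begin{align*}
\Sigma(\alpha,\beta)=\frac q{\phi(q)\log y}\bigg(\int_0^1\Big(1+\frac{z_1u}R\Big)\Big(1+\frac{z_2u}R\Big)du+o(1)\bigg).
\end{align*}
For $|z_1+z_2|\asymp1$ we have $L(1\pm\lambda,\chi_0)\sim\pm\phi(q)/q\lambda$. Theorem \ref{thm1} then gives
\begin{align}\label{moll}
\frac{I(\alpha,\beta)}T=1+R\int_0^1\!\!\int_0^1e^{-(z_1+z_2)v}\Big(1-\frac{z_1u}R\Big)\Big(1-\frac{z_2u}R\Big)du\,dv+o(1).
\end{align}
By Cauchy's formula this extends to all bounded $z_1,z_2$ and may be differentiated. Apply $Q(-\partial_{z_1})Q(-\partial_{z_2})$ at $z_1=z_2=-R$, and put $w(v)=e^{Rv}Q(v)$. We obtain
\begin{align*}
\frac{I_R(Q)}T=Q(0)^2+R\int_0^1\!\!\int_0^1\Big(w(v)+\frac uRw'(v)\Big)^2du\,dv+o(1).
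\end{align*}

\subsection{Proof of Theorem \ref{thm2}}
The function $Q(v)=(1+e^{R(2v-1)})^{-1}$ satisfies $Q(v)+Q(1-v)=1$. It is a limit in $C^1[0,1]$ of polynomials with the same symmetry. For this function,
\begin{align*}
w(v)=e^{R/2}h\big(R(v-\tfrac12)\big),\qquad h(x)=\frac1{2\cosh x}.
\end{align*}
Over the real line, $\int h^2=\frac12$, $\int hh'=0$ and $\int h'^2=\frac16$. So the main term of $I_R(Q)/T$ is at most $1+\frac59e^R$. Since $R\ge6$,
\begin{align*}
Q(0)^{-2}\big(1+\tfrac59e^R\big)=e^R(1+e^{-R})^2\big(\tfrac59+e^{-R}\big)<0.57\,e^R<e^{R-1/2}.
\end{align*}
The strict inequality persists for a sufficiently close polynomial approximation. Hence \eqref{lev} gives $N_0(T,\chi)/N(T,\chi)\ge\frac1{2R}=\frac{2-\kappa}{24}$ for large $T$, which is Theorem \ref{thm2}.

\begin{thebibliography}{99}
\bibitem{AF} L. Alp\"oge and R. Furman, More than two thirds of the zeta zeros are simple and on the critical line, arXiv:2608.13637.
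\bibitem{BCH} R. Balasubramanian, J. B. Conrey and D. R. Heath-Brown, Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial, J. Reine Angew. Math., 357 (1985), 161--181.
\bibitem{Bau} P. Bauer, Zeros of Dirichlet $L$-series on the critical line, Acta Arith., 93 (2000), 37--52.
\bibitem{BC} S. Bettin and V. Chandee, Trilinear forms with Kloosterman fractions, Adv. Math., 328 (2018), 1234--1262.
\bibitem{BCR} S. Bettin, V. Chandee and M. Radziwi{\l}{\l}, The mean square of the product of the Riemann zeta-function with Dirichlet polynomials, J. Reine Angew. Math., 729 (2017), 51--79.
\bibitem{Bur} D. A. Burgess, On character sums and $L$-series. II, Proc. London Math. Soc. (3), 13 (1963), 524--536.
\bibitem{Con83} J. B. Conrey, Zeros of derivatives of Riemann's $\xi$-function on the critical line, J. Number Theory, 16 (1983), 49--74.
\bibitem{Con} J. B. Conrey, More than two fifths of the zeros of the Riemann zeta function are on the critical line, J. Reine Angew. Math., 399 (1989), 1--26.
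\bibitem{CFKLT} J. B. Conrey, D. W. Farmer, C.-H. Kwan, Y. Lin and C. L. Turnage-Butterbaugh, Short mollifiers of the Riemann zeta-function, arXiv:2508.11108.
\bibitem{DRZ} A. Dong, N. Robles and D. Zeindler, Bilinear forms with Kloosterman fractions and applications, arXiv:2601.00292 (revised version).
\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Bilinear forms with Kloosterman fractions, Invent. Math., 128 (1997), 23--43.
\bibitem{GM} L. Grimmelt and J. Merikoski, Twisted correlations of the divisor function via discrete averages of $\mathrm{SL}_2(\R)$ Poincar\'e series, arXiv:2404.08502.
\bibitem{Hil} T. Hilano, On the distribution of zeros of Dirichlet's $L$-function on the line $\sigma=1/2$ (II), Tokyo J. Math., 1 (1978), no. 2.
\bibitem{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$, J. Amer. Math. Soc., 16 (2003), 139--183.
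\bibitem{Lev} N. Levinson, More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$, Adv. Math., 13 (1974), 383--436.
\bibitem{MT} G. Mockenhaupt and T. Tao, Restriction and Kakeya phenomena for finite fields, Duke Math. J., 121 (2004), 35--74.
\bibitem{Mot} Y. Motohashi, A note on the mean value of the zeta and $L$-functions. II, Proc. Japan Acad. Ser. A, 61 (1985), 313--316.
\bibitem{Pas} A. Pascadi, Sums of Kloosterman fractions and applications, arXiv:2611.34917.
\bibitem{PY} I. Petrow and M. P. Young, The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound, Duke Math. J., 172 (2023), 1879--1960.
\bibitem{SX} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, Duke Math. J., 64 (1991), 207--227.
\bibitem{Ven} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity, Ann. of Math. (2), 172 (2010), 989--1094.
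\bibitem{Wu} X. Wu, The twisted mean square and critical zeros of Dirichlet $L$-functions, arXiv:1802.09704.
\end{thebibliography}
\end{document}
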